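\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Top}{top}

\title{Matching Stitching and\\ a Short Proof of Weight Reduction in Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the weight reduction theorem of Bernstein, Chen,
Dudeja, Langley, Sidford and Tu (SODA 2025). The theorem reduces dynamic $(1-\eps)$-approximate
maximum weight matching in general graphs from aspect ratio $\poly(n)$ to aspect ratio
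$O(\eps^{-2})$, at an additive cost of $\poly(1/\eps)$ in update time.

The original proof and the later one by Chen (2026) both rely on a low-recourse transformation
and on a dynamic algorithm for degree-two graphs. We replace these by one rule, which we call
\emph{stitching}. It combines matchings of overlapping weight windows by flipping alternating
paths in every weight class independently. The shorter proof also improves the original bounds:
the multiplicative overhead is constant and the additive overhead is $O(\eps^{-3})$.
\end{abstract}

\section{Introduction}

A \emph{matching} is a set of edges no two of which meet. The \emph{maximum weight matching
(MWM)} problem asks for a matching of largest total weight, and \emph{maximum cardinality
matching (MCM)} is its unit-weight case. Many approximation algorithms for MWM slow down with the
\emph{aspect ratio}, the largest edge weight divided by the smallest. A \emph{weight reduction}
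removes this dependence for all of them at once. We make the usual assumption that the graph has
$n$ vertices and weights in $[1,W]$ with $W=\poly(n)$.

\paragraph{Dynamic Weighted Matching}
A dynamic algorithm must keep an explicit $(1-\eps)$-approximate MWM while edges are inserted and
deleted. Its \emph{recourse} is the number of changes to this matching per update. A reduction is
\emph{partially dynamic preserving} if it also works when only insertions, or only deletions, are
supported.

Gupta and Peng~\cite{GP13} reduced the aspect ratio to $\eps^{-O(1/\eps)}$. Bernstein, Chen,
Dudeja, Langley, Sidford and Tu~\cite{BCD25} reduced it to $\Theta(\eps^{-2})$. Let $\I$ and $\U$
be the initialization and update times of a given algorithm at that aspect ratio and at accuracy
$\Theta(\eps)$. Their main theorem (Theorem~1.2, stated formally in their Section~3.4) gives a
partially dynamic preserving reduction with the bounds in the first row below.
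\begin{center}\small
\begin{tabular}{lcccc}
\hline
 & Approximation & Initialization & Amortized update time & Amortized recourse\\
\hline
\cite{BCD25} & $1-\eps\log\eps^{-1}$ & $O(\I+m\eps^{-1})\log\eps^{-1}$
 & $(\U+\eps^{-6})\poly(\log\eps^{-1})$ & $\eps^{-6}\poly(\log\eps^{-1})$\\
Theorem~\ref{thm:main} & $1-\eps$ & $O(\I+m)$ & $O(\U+\eps^{-3})$ & $O(\eps^{-3})$\\
\hline
\end{tabular}
\end{center}
Chen~\cite{Che26a} later simplified the static part of the argument. He also lowered the aspect
ratio to $O(\eps^{-1})$ and the additive overhead to $\eps^{-3}\poly(\log\eps^{-1})$. His dynamic
reduction, however, is built on top of the old one: it invokes Theorems~5.9 and~5.22
of~\cite{BCD25} and then adds a further layer. Composition lemmas from these two papers are also
used in recent reductions from MWM in general graphs to bipartite MCM~\cite{BC26,Che26b}.

\paragraph{Our Contribution}
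We prove the theorem of~\cite{BCD25} from scratch, with the bounds in the second row.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Dynamic $(1-\eps)$-approximate MWM in general graphs reduces deterministically to the case of
aspect ratio $O(\eps^{-2})$. The amortized update time grows by a constant factor and an additive
$O(\eps^{-3})$. The reduction is partially dynamic preserving.
\end{theorem}

The proof consists of four short static lemmas and one lazy algorithm, and it quotes no result
about matchings. From it we also derive the weighted-to-unweighted reduction
of~\cite[Theorem~1.1]{BCD25}.

\paragraph{Techniques}
The new ingredient is the stitching rule (Definition~\ref{def:stitch}). It turns matchings of
overlapping weight windows into one near-optimal matching. It is local enough that the matching
of one window can be replaced outright, in time linear in its old and new sizes.

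The other ingredients are known. Overlapping windows come from~\cite{BCD25}. So do the rule that
discards an edge next to one of a higher class and its bit-vector implementation, which refine
ideas in~\cite{ABGS12,GP13,SW17}. The idea of measuring a window against its overlap with the next
one is Chen's. Lemma~\ref{lem:windows} is one direction of his value composition
lemma~\cite[Lemma~2.3]{Che26a}, and our proof of it is his telescoping argument in our notation.
Lemma~\ref{lem:exchange} is a classical alternating-path exchange in the style of~\cite{MD58};
compare~\cite[Lemma~2.1]{Che26a}. Lazy rebuilding comes from~\cite{GP13}.

\paragraph{Limitations}
As in~\cite{BCD25}, the given algorithm must be $(1-\eps)$-approximate, and the final bounds are
amortized. Our self-contained argument reaches aspect ratio $O(\eps^{-2})$. To reach
$O(\eps^{-1})$ we combine it with a static lemma of Chen (Section~\ref{sec:linear}).

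\paragraph{Overview of the Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the stitching rule
and the main results. Sections~\ref{sec:static} and~\ref{sec:framework} contain the static and the
dynamic halves of the proof. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:open}
lists two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Matchings}
We identify a graph with its edge set and allow parallel edges. For an edge set $H$, we write
$w(H)$ for its weight, $V(H)$ for the set of its endpoints, and $\mu(H)$ for the maximum weight of
a matching in $H$. Symmetric difference is denoted by $\oplus$. For matchings $A$ and $B$, the
components of $A\oplus B$ are alternating paths and cycles.

\paragraph{Weight Classes and Windows}
After decreasing $\eps$ by a constant factor, we may assume that $K=1/\eps$ is a power of two and
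$K\ge16$. For each integer $i$, the \emph{class} $E_i$ and the \emph{window} $G_i$ of a graph $G$
are
\[
 E_i=\{e\in G: K^i\le w(e)<K^{i+1}\},\qquad G_i=E_i\cup E_{i+1}.
\]
Each window has aspect ratio below $\eps^{-2}$, and each edge lies in exactly two windows. With
$L=\lfloor\log_K W\rfloor=O(\log n)$, only the windows $G_{-1},\dots,G_L$ can be nonempty. We put
\[
 E_{\ge i}=\bigcup_{j\ge i}E_j,\qquad \Lambda(G)=\sum_i\mu(E_i).
\]

\paragraph{Computational Model}
As in~\cite{BCD25}, we use the word RAM with $\Theta(\log n)$-bit words. There an array can be
initialized in constant time~\cite[Exercise~2.12]{AHU74}, and the highest set bit of a word can be
found in constant time~\cite{FW93}. An explicit matching is stored as a list of edges. Every
inserted edge counts as a new edge, even if its endpoints were joined before.

Time bounds are nondecreasing in the number $m$ of edges. Initialization bounds are superadditive
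in $m$, so that copies of an algorithm on edge-disjoint subgraphs together cost at most $\I$. This
convention is implicit in~\cite{BCD25} and explicit in~\cite{Che26a}. Without it, read $\I$ as the
total initialization time of the copies.

\section{Technical Overview}\label{sec:overview}

\subsection{Earlier Frameworks}

Both earlier proofs run the given algorithm on overlapping windows and show that the union of the
resulting matchings contains a near-optimal matching. The difficulty is to maintain that matching.
In~\cite{BCD25}, the odd and the even windows are merged separately, and the two results are fed
to a dynamic algorithm for degree-two graphs. A low-recourse transformation, based on trees of
checkpoints, limits the changes that reach this algorithm. The reduction is then used to build an
algorithm for low-degree graphs, which in turn improves the reduction. Chen~\cite{Che26a} merges
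the windows one after another, from light to heavy. A change can then cascade through all later
windows, and his extra layer serves to prevent this.

\subsection{Stitching}

Suppose that we have a matching $M_i$ in every window $G_i$. The class $E_i$ then receives two
proposals, one from $M_{i-1}$ and one from $M_i$. We follow $M_{i-1}$, except along the
alternating paths that run into a heavier edge of $M_i$.

\begin{definition}[Stitching]\label{def:stitch}
Given matchings $M_i\subseteq G_i$, let
\[
 A_i=M_{i-1}\cap E_i,\qquad B_i=M_i\cap E_i,\qquad S_i=V(A_{i+1}).
\]
Let $F_i$ be the union of the components of $A_i\oplus B_i$ that contain a vertex of $S_i$, and
let $P_i=A_i\oplus F_i$. The \emph{stitching} of the $M_i$ is
\[
 \Top(P)=\bigcup_i\,\{e\in P_i: e\text{ meets no edge of }P_j\text{ for any }j>i\}.
\]
\end{definition}

Note that $P_i$ depends only on $M_{i-1}$ and $M_i$, so nothing cascades. Although $P_i$ and
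$P_{i+1}$ are chosen independently, they rarely collide. Indeed, $P_i$ avoids $A_{i+1}$, and
$P_{i+1}$ covers a vertex outside $V(A_{i+1})$ only at the end of a flipped path. That path starts
at an edge of class $i+2$, which is heavy enough to pay for the collision. Moreover, the proposals
rejected in class $i$ form a matching, so they weigh at most $\mu(E_i)$. This gives the following
lemma.

\begin{lemma}[Matching Stitching Lemma]\label{lem:stitch}
The stitching of any matchings $M_i\subseteq G_i$ is a matching of weight at least
$(1-8\eps)\sum_i w(M_i)-\Lambda(G)$.
\end{lemma}

The next lemma shows that this bound is close to $\mu(G)$ when every $M_i$ is near-optimal.

\begin{lemma}[Window Lemma; cf.\ \cite{Che26a}]\label{lem:windows}
For every graph $G$ and every $\delta\ge0$,
\[
 (1-\delta)\sum_i\mu(G_i)-\Lambda(G)\ \ge\ (1-32\eps-8\delta)\,\mu(G).
\]
\end{lemma}

\subsection{The Final Transformation}

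The dynamic algorithm stitches \emph{snapshots} of the window matchings. It renews a snapshot once
the updates to its window weigh more than an $\eps$ fraction of the snapshot. The recourse of the
given algorithm therefore plays no role.

\begin{theorem}\label{thm:main}
Let $\A$ be a dynamic $(1-\eps)$-approximate MWM algorithm with initialization time
$\I(n,m,W,\eps)$ and update time $\U(n,m,W,\eps)$ on graphs with $n$ vertices, $m$ edges and
aspect ratio $W$. Then there is a dynamic $(1-\eps)$-approximate MWM algorithm for aspect ratio
$\poly(n)$ with initialization time
\[
 O\bigl(\I(n,m,\Theta(\eps^{-2}),\Theta(\eps))+m\bigr),
\]
amortized update time
\[
 O\bigl(\U(n,m,\Theta(\eps^{-2}),\Theta(\eps))+\eps^{-3}\bigr),
\]
and amortized recourse $O(\eps^{-3})$. The reduction is deterministic and partially dynamic
preserving.
\end{theorem}

\section{Matching Stitching and Window Lemmas}\label{sec:static}

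Both lemmas follow from one exchange argument and one charging argument.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $A,B$ be matchings and let $S$ be a vertex set disjoint from $V(B)$. Let $F$ be the union of
the components of $A\oplus B$ that contain a vertex of $S$. Then $A'=A\oplus F$ and $B'=B\oplus F$
are matchings in $A\cup B$, and
\begin{enumerate}
\item[(a)] $w(A')+w(B')=w(A)+w(B)$;
\item[(b)] $V(A')\cap S=\emptyset$;
\item[(c)] $|V(A')\setminus V(A)|\le2|S|$ and $|V(B')\setminus V(B)|\le2|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Swapping the edges of $A$ and $B$ on whole components keeps both sets matchings and preserves
their total weight. A vertex of $S$ has no edge in $B$. Its edge in $A$, if any, therefore lies in
$F$ and moves to $B'$, which gives (b). It also follows that $F$ consists of at most $|S|$ paths,
each starting in $S$ with an edge of $A$. Inner vertices of these paths are covered by both
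matchings before and after the swap. Only the ends can become newly covered, which gives (c).
\end{proof}

\begin{lemma}[Charging]\label{lem:top}
For any matchings $P_i\subseteq E_i$, the set $\Top(P)$ is a matching and
\[
 w(\Top(P))\ \ge\ (1-4\eps)\sum_i w(P_i)-\sum_i K^{i+1}\,|V(P_i)\cap V(P_{i+1})|.
\]
In particular, $\Lambda(G)\le4\mu(G)$.
\end{lemma}

\begin{proof}
If two edges of $\bigcup_iP_i$ meet, they lie in different classes and the lower one is discarded.
So $\Top(P)$ is a matching. At most $|V(P_i)\cap V(P_{i+1})|$ edges of $P_i$ meet $P_{i+1}$, and
each weighs less than $K^{i+1}$. Every other discarded edge of $P_i$ meets an edge $f\in P_j$ with
$j\ge i+2$, and we charge it to $f$. The edge $f$ is charged by at most two edges of each such
class, of total weight at most $2(K^{j-1}+K^{j-2}+\cdots)\le4\eps\,w(f)$. This proves the
inequality.

Now let $P_i$ be an MWM of $E_i$ for even $i$ and empty for odd $i$. The inequality gives
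$\sum_{i\text{ even}}\mu(E_i)\le\mu(G)/(1-4\eps)\le2\mu(G)$. The same holds for odd $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stitch}]
Since $M_i=B_i\cup A_{i+1}$ is a matching, $S_i$ is disjoint from $V(B_i)$. So
Lemma~\ref{lem:exchange} applies to $(A_i,B_i,S_i)$, with $A_i'=P_i$. By (a), and because $B_i'$
is a matching in $E_i$, we have $w(P_i)\ge w(A_i)+w(B_i)-\mu(E_i)$. Summing over $i$,
\[
 \sum_i w(P_i)\ \ge\ \sum_i w(M_i)-\Lambda(G).
\]
By (b), $V(P_i)$ is disjoint from $V(A_{i+1})$. By (c) for class $i+1$, it follows that
\[
 |V(P_i)\cap V(P_{i+1})|\ \le\ |V(P_{i+1})\setminus V(A_{i+1})|\ \le\ 2|S_{i+1}|\ =\ 4|A_{i+2}|.
\]
Every edge of $A_{i+2}$ weighs at least $K^{i+2}$, so $K^{i+1}|A_{i+2}|\le\eps\,w(A_{i+2})$.
Lemma~\ref{lem:top} now gives
\[
 w(\Top(P))\ \ge\ \sum_i w(P_i)-4\eps\sum_i w(P_i)-4\eps\sum_i w(A_i).
\]
Each of the last two sums is at most $\sum_i w(M_i)$, and the lemma follows.
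\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
Fix $i$. Let $A$ be an MWM of $E_i$. Split an MWM of $E_{\ge i-1}$ into its parts
$X\subseteq E_{i-1}$, $B\subseteq E_i$ and $Y\subseteq E_{\ge i+1}$, and apply
Lemma~\ref{lem:exchange} to $(A,B,V(Y))$.

By (b), $A'\cup Y$ is a matching in $E_{\ge i}$. Since $X$ avoids $V(B)$, part (c) shows that at
most $4|Y|$ edges of $X$ meet $B'$. Each of them weighs less than $K^i$, and dropping them from
$X\cup B'$ leaves a matching in $G_{i-1}$. By (a),
\[
 \mu(E_{\ge i})+\mu(G_{i-1})\ \ge\ \mu(E_{\ge i-1})+\mu(E_i)-4K^i|Y|.
\]
Also $|Y\cap E_j|\le\mu(E_j)/K^j$, so $K^i|Y|\le\sum_{j>i}\eps^{j-i}\mu(E_j)$. Sum over
$i=0,\dots,L+1$. The terms $\mu(E_{\ge i})$ telescope, and $\eps+\eps^2+\dots\le2\eps$, so
\[
 \sum_i\mu(G_i)-\Lambda(G)\ \ge\ \mu(G)-8\eps\Lambda(G).
\]
Finally, $\mu(G_i)\le\mu(E_i)+\mu(E_{i+1})$ gives $\delta\sum_i\mu(G_i)\le2\delta\Lambda(G)$.
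Subtract this and use $\Lambda(G)\le4\mu(G)$.
\end{proof}

\section{Framework}\label{sec:framework}

\subsection{Replacing the Matching of One Window}

The stitching depends only on the matchings $M_i$ and their weights, so it can be maintained
without reference to $G$.

\begin{lemma}\label{lem:replace}
Starting from empty matchings, the stitching can be maintained explicitly and deterministically,
so that replacing any $M_j$ by a new matching $M_j'$ takes time $O(1+|M_j|+|M_j'|)$.
\end{lemma}

\begin{proof}
Store each $M_i$ both as a list and as an array indexed by vertices. Every path of $F_i$ starts at
a vertex of $V(A_i)\cap S_i$ with an edge of $A_i$, and then alternates. Hence
\[
 |F_i|\le2|A_i|\le2|M_{i-1}|\qquad\text{and}\qquad |F_i|\le2|B_i|+|S_i|=2|M_i|.
\]
The starting vertices are covered by both $M_{i-1}$ and $M_i$. We can therefore list $F_i$ by
scanning \emph{either one} of these matchings and walking along the paths, in time linear in the
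size of the matching scanned.

Replacing $M_j$ affects only $P_j=A_j\oplus F_j$ and $P_{j+1}=A_{j+1}\oplus F_{j+1}$, and it
leaves $A_j$ unchanged. So every edge that enters or leaves some $P_i$ lies in $M_j$, in $M_j'$,
or in the old or new version of $F_j$ or $F_{j+1}$. We list these sets by scanning $M_j$ and
$M_j'$, and apply the resulting $O(|M_j|+|M_j'|)$ changes, removals first.

It remains to update $\Top(P)$ in constant time per change. Each vertex $v$ keeps an array with
its edge in each $P_i$, and a bit vector marking the occupied entries. The vector has $O(\log n)$
bits, so the edge $h(v)$ of highest class at $v$ is found in constant time. An edge $uv$ belongs
to $\Top(P)$ exactly when $h(u)=h(v)=uv$. One change alters $h$ at no more than two vertices, and
only their old and new values of $h$ need to be retested.
\end{proof}

\subsection{Weight Reduction Framework for General Graphs}

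A \emph{request} to window $i$ returns a $(1-\eps)$-approximate MWM of the current $G_i$.
Algorithm~\ref{alg:main} accesses the windows only through requests. A deleted edge stays in $M_i$
until the next refresh, but it is left out of the output.

\begin{algorithm}[ht]
\caption{Lazy Stitching}\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\SetKwFunction{Initialize}{Initialize}
\SetKwFunction{Update}{Update}
\SetKwFunction{Refresh}{Refresh}
\KwOut{the stitching of the $M_i$, without the edges marked as deleted.}
\Fn{\Initialize{}}{
  \lFor{$i=-1,\dots,L$}{\Refresh{$i$}}
}
\Fn{\Update{$e$}}{
  \lIf{$e$ is being deleted}{mark $e$ as deleted}
  \For{both windows $i$ whose weight range contains $w(e)$}{
    $c_i\gets c_i+w(e)$\;
    \lIf{$c_i>\eps\,w(M_i)$}{\Refresh{$i$}}
  }
}
\Fn{\Refresh{$i$}}{
  request a matching of $G_i$ and replace $M_i$ by it, using Lemma~\ref{lem:replace}\;
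  $c_i\gets0$\;
}
\end{algorithm}

\begin{lemma}\label{lem:lazy}
Algorithm~\ref{alg:main} maintains a $(1-128\eps)$-approximate MWM. Apart from the requests, it
takes $O(m+L)$ time to initialize, and its amortized update time and recourse are $O(\eps^{-3})$.
Moreover, at every request to window $i$ after the first,
\begin{equation}\label{eq:size}
 \mu(G_i)\le3tK^{i+3},
\end{equation}
where $t$ is the number of updates to $G_i$ since the previous request.
\end{lemma}

\begin{proof}
Since the last refresh of window $i$, the value $\mu(G_i)$ has grown by at most $c_i$. Hence, at
all times,
\begin{equation}\label{eq:drift}
 (1-\eps)\,\mu(G_i)\le w(M_i)+c_i.
\end{equation}

\emph{Approximation.}
After each update we have $c_i\le\eps\,w(M_i)$ for all $i$, so \eqref{eq:drift} gives
$w(M_i)\ge(1-2\eps)\mu(G_i)$. Let $Z$ be the set of deleted edges that still lie in some $M_i$.
Then $w(Z)\le\sum_ic_i\le\eps\sum_iw(M_i)$. Apply Lemma~\ref{lem:stitch} in the graph $G\cup Z$,
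which satisfies $\Lambda(G\cup Z)\le\Lambda(G)+w(Z)$. Leaving $Z$ out of the stitching costs at
most another $w(Z)$. The output is thus a matching of $G$ with weight at least
\[
 (1-10\eps)\sum_iw(M_i)-\Lambda(G)\ \ge\ (1-12\eps)\sum_i\mu(G_i)-\Lambda(G)
 \ \ge\ (1-128\eps)\,\mu(G),
\]
where the last step is Lemma~\ref{lem:windows} with $\delta=12\eps$.

\emph{Running time and recourse.}
Suppose that a refresh of window $i$ is triggered after $t$ updates to it. Then
$c_i\le tK^{i+2}$ and $w(M_i)<Kc_i\le tK^{i+3}$, so \eqref{eq:drift} gives \eqref{eq:size}. Every
edge of this window weighs at least $K^i$, so the old and the new $M_i$ each have at most $3tK^3$
edges. By Lemma~\ref{lem:replace}, the refresh takes $O(tK^3)$ time, which we charge to the $t$
updates. Each update is charged by at most two windows, and its remaining work takes constant
time. The recourse is bounded by the time spent. The initial refreshes take
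$O(L+\sum_i|M_i|)=O(L+m)$ time.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run one copy of $\A$ on each window $G_i$, with weights divided by $K^i$ so that they lie in
$[1,\eps^{-2})$. Pass every update to the two copies concerned before calling \texttt{Update}.
Answer a request by copying the current matching of the relevant copy. This takes time linear in
the size of that matching, which is within the cost of the refresh.

The even windows are edge-disjoint, and so are the odd ones. Initializing the copies therefore
takes $O(\I(n,m,\eps^{-2},\eps))$ time, which also absorbs the $O(L)$ term of
Lemma~\ref{lem:lazy}. Updating them takes $2\,\U(n,m,\eps^{-2},\eps)$ amortized time. Each copy
sees only a subsequence of the original updates, so the reduction is partially dynamic preserving.
The theorem follows from Lemma~\ref{lem:lazy} after replacing $\eps$ by $\eps/128$.
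\end{proof}

\section{Applications}\label{sec:apps}

Lemma~\ref{lem:lazy} lets us answer requests in any way we like, and \eqref{eq:size} pays for
answers that need some computation. Nothing in this section is used in the proof of
Theorem~\ref{thm:main}.

\subsection{From Weighted Matching to Unweighted Matching}

We recover~\cite[Theorem~1.1]{BCD25}. As there, we use unfolding in the manner of~\cite{BDL21},
together with the following two results.

\begin{fact}[\cite{KLST01}]\label{fact:unfold}
Let $H$ be bipartite with weights in $\{1,\dots,R\}$. Let $\phi(H)$ have vertices $v^1,\dots,v^R$
for each vertex $v$, and edges $u^av^{w(uv)+1-a}$ for each edge $uv$ and each $1\le a\le w(uv)$.
Then an MCM of $\phi(H)$ has exactly $\mu(H)$ edges.
\end{fact}

\begin{fact}[\cite{DP14}]\label{fact:dp}
A $(1-\eps)$-approximate MWM of a graph with $m$ edges can be computed deterministically in
$O(m\eps^{-1}\log\eps^{-1})$ time.
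\end{fact}

\begin{theorem}
Let $\A$ be a dynamic $(1-\eps)$-approximate MCM algorithm for bipartite graphs. Let $\I$ and $\U$
be its initialization and update times on $\Theta(\eps^{-3})n$ vertices and $\Theta(\eps^{-3})m$
edges, at accuracy $\Theta(\eps)$.
\begin{enumerate}
\item In bipartite graphs, a $(1-O(\eps))$-approximate MWM can be maintained with initialization
time $O(\I+m\eps^{-1}\log\eps^{-1})$, amortized update time
$O(\eps^{-3}\U+\eps^{-5}\log\eps^{-1})$, and amortized recourse $O(\eps^{-3})$.
\item In general graphs, a $(2/3-O(\eps))$-approximate MWM can be maintained with an additional
$O(\eps^{-6})$ amortized update time and recourse.
\end{enumerate}
Both reductions are deterministic and partially dynamic preserving.
\end{theorem}

\begin{proof}
For the first part, give each edge of $G_i$ the weight $\lfloor4w(e)/K^{i-1}\rfloor<4K^3$, and
call the result $H_i$. Up to scaling, this loses at most an $\eps/4$ fraction of each weight. Run
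$\A$ with accuracy $\eps/4$ on $\phi(H_i)$. One update to $G$ causes $O(K^3)$ updates of the same
type to these copies.

On a request, let $N$ be the current matching of $\phi(H_i)$, and let $H'$ consist of the edges of
$H_i$ that have a copy in $N$. Since $N\subseteq\phi(H')$, Fact~\ref{fact:unfold} gives
$\mu(H')\ge|N|\ge(1-\eps/4)\mu(H_i)$. We answer by applying Fact~\ref{fact:dp} to $H'$ with
accuracy $\eps/4$, which is valid because $(1-\eps/4)^3\ge1-\eps$. By \eqref{eq:size},
$|H'|\le|N|\le\mu(H_i)=O(tK^4)$, so the request takes $O(tK^5\log K)$ time. For the initial
requests we use $|H'|\le|G_i|$ instead. Lemma~\ref{lem:lazy} gives the stated bounds.

For the second part, apply the first to the bipartite double cover of $G$, which has the edges
$uv'$ and $vu'$ for each $uv\in G$. Its optimum is at least $2\mu(G)$. Project the maintained
matching back to $G$. This gives a multigraph $H$ of maximum degree two with
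$w(H)\ge(2-O(\eps))\mu(G)$. Such a graph is a union of three matchings, so
$\mu(H)\ge(2/3-O(\eps))\mu(G)$.

Run a second instance of Algorithm~\ref{alg:main} on $H$, feeding it removals before insertions.
Answer its requests exactly, by linear-time dynamic programming on paths and cycles. Each window
of $H$ is a union of three matchings, so by \eqref{eq:size} it has $O(tK^3)$ edges when requested.
This instance does not use $\A$. It spends $O(K^3)$ amortized time on each change to $H$, and
there are $O(K^3)$ amortized changes per update.
\end{proof}

\subsection{Aspect Ratio \texorpdfstring{$O(\eps^{-1})$}{O(1/eps)}}\label{sec:linear}

Algorithm~\ref{alg:main} can also replace the dynamic part of~\cite{Che26a}. We need only the
following static result from that paper.

\begin{fact}[{\cite[Lemma~2.4 and its proof]{Che26a}}]
Let $H$ have weights in $[1,R]$, and let $h=\lceil\log_2(40/\eps)\rceil$ and
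$\rho=\eps/(10(h+1))$. For $0\le j\le\lceil\log_2R\rceil$, let $N_j$ be a $(1-\rho)$-approximate
MWM of the edges with weights in $[2^{j-h},2^{j+1})$. Let $Q_{-1}=\emptyset$, and let $Q_j$ be an
MWM of $Q_{j-1}\cup N_j$. Then the last $Q_j$ is a $(1-\eps)$-approximate MWM of $H$.
\end{fact}

Apply this inside each rescaled window, with $R=K^2$. Maintain the $O(\log K)$ matchings $N_j$ by
copies of the MWM algorithm $\A$, and compute the $Q_j$ only on request. Each $Q_j$ takes linear
time by dynamic programming, so by \eqref{eq:size} a request costs $O(tK^3\log K)$.
Lemma~\ref{lem:lazy} then yields a $(1-O(\eps))$-approximation with amortized recourse
$O(\eps^{-3})$ and amortized update time
\[
 O(\log\eps^{-1})\cdot
 \bigl(\U(n,m,O(\eps^{-1}),\Theta(\eps/\log\eps^{-1}))+\eps^{-3}\bigr).
\]

\section{Open Problems}\label{sec:open}

The argument leaves two questions.
\begin{enumerate}
\item The overhead $\eps^{-3}$ is the aspect ratio of a window times the $\eps^{-1}$ lost to lazy
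rebuilding. Can an equally simple algorithm do better?
\item Can the stitching rule be applied directly to windows of aspect ratio $O(\eps^{-1})$,
without the inner sweep of Section~\ref{sec:linear}?
\end{enumerate}

\end{document}
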